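\documentclass[11pt, letterpaper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}

\title{Matsusaka's theorem for N\'eron models}
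\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the N\'eron model of an abelian variety over a Dedekind scheme is always the quotient of the N\'eron model of a Jacobian by the N\'eron model of an abelian subvariety. No hypothesis on the reduction, the characteristic or the residue fields is needed, and one curve works over any prescribed finite set of separable extensions. In characteristic zero we determine all smooth models which are quotients of this kind: they are those through which multiplication by some positive integer on the N\'eron model factors. In particular, every subgroup of a component group is the image of the component group of a Jacobian under an optimal quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a Dedekind scheme, i.e.\ a separated integral regular Noetherian scheme of dimension one, and let $K$ be its function field. Let $A\neq 0$ be an abelian variety over $K$ with N\'eron model $\sA$. If $A$ is a Jacobian, Raynaud's theory \cite{Ray} describes $\sA$ through the Picard functor of a regular model of the curve. Every abelian variety is a quotient of a Jacobian, by a theorem of Matsusaka \cite{Mat} (see \cite{Gab} for a refinement over arbitrary fields). One would like to combine these two facts.

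A morphism $f\colon C\to A$ from a curve with Jacobian $J$ induces a homomorphism $\varphi\colon J\to A$. We call $\varphi$ an \emph{optimal quotient} if it is surjective and its scheme-theoretic kernel $B$ is an abelian variety. The N\'eron models then form a complex
\begin{equation}\label{complex}
0\to\sB\to\sJ\to\sA\to 0.
\end{equation}
This complex is in general not exact. The map $\Lie\sJ\to\Lie\sA$ may have a cokernel, which for a modular elliptic curve is measured by the Manin constant \cite{ARS}. The map on component groups may also have a cokernel. Ribet and Takahashi \cite{RT} asked whether the latter can happen when $J$ has toric reduction and $A$ is an elliptic curve, and Papikian and Rabinoff \cite{PR} showed that it can. The general exactness criteria \cite[Chapter 7.5]{BLR} require hypotheses on the reduction and the absolute ramification, or on the degree of an isogeny.

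These results concern a given curve. They leave open whether, for a given $A$, \emph{some} curve makes (\ref{complex}) exact, and which models of $A$ can take the place of $\sA$ as the curve varies. We do not know these two questions to have been recorded as formal conjectures. We answer the first in general and the second in characteristic zero. For a finite separable extension $L/K$, let $S_L$ be the normalisation of $S$ in $L$, and write $\sA(L/S)$ for the N\'eron model of $A_L$ over $S_L$.

\begin{theorem}[Theorem \ref{mainA}]\label{introA}
Let $L_1,\dots,L_r$ be finite separable extensions of $K$. There is a curve $C\subseteq A$ through the origin such that $J\to A$ is an optimal quotient and
\[0\to\sB(L/S)\to\sJ(L/S)\to\sA(L/S)\to0\]
is exact in the \'etale topology for $L=K,L_1,\dots,L_r$.
\end{theorem}

Hence every N\'eron model has a resolution by N\'eron models of Jacobians, and its lattice of differentials can be read off from a regular model of one curve (Corollary \ref{conseq}).

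By a \emph{model} of $A$ we mean a smooth separated $S$-group scheme of finite type with generic fibre $A$.

\begin{theorem}[Theorem \ref{mainB}]\label{introB}
Suppose that $\operatorname{char}K=0$, and let $\sG$ be a model of $A$. The following are equivalent:
\begin{enumerate}
\item[(i)] for some $n\geq1$, multiplication by $n$ on $A$ extends to a morphism $\sA\to\sG$;
\item[(ii)] some optimal quotient $J\to A$ extends to an exact sequence $0\to\sB\to\sJ\to\sG\to0$.
\end{enumerate}
\end{theorem}

Thus the failure of surjectivity on component groups is not confined to special abelian varieties: for every $A$, any image can be prescribed (Corollary \ref{components}). Likewise, the analogue of the Manin constant is arbitrary at the primes of additive reduction (Paragraph \ref{example}).

The proofs have two ingredients. To make the image of $\sJ$ large, we pass the curve through finitely many points with values in discrete valuation rings. The curve is a complete intersection, as in the classical proof of Matsusaka's theorem. We use Bertini's theorem with prescribed base conditions (cf.\ \cite{KA}), and a pencil to control all primes at once. Hypersurfaces with conditions on every fibre are studied systematically in \cite{GLL}. To keep the image small, we pass to covers on which all closed points have their traces in $\sG$. Most points are handled by Krasner-type approximation of the covering $[n]\colon A\to A$. The others are handled by a computation in the Picard group of a thickened special fibre, in the spirit of \cite{Ray}.

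The method gives no control over the genus or the reduction of $C$. It therefore says nothing about modular parametrisations, and it does not supersede the examples of \cite{PR}, where $J$ has toric reduction. We do not prove Theorem \ref{introB} in positive characteristic.

Unless otherwise stated, a \emph{curve} over $K$ is smooth, projective and geometrically connected.

\section{Preliminary results}

\subsection{Extensions of index one}

A local extension $R\subseteq R'$ of discrete valuation rings has \emph{index one} if a uniformiser of $R$ is a uniformiser of $R'$ and the residue extension is separable \cite[3.6/1]{BLR}. The residue extension need not be algebraic.

\begin{lemma}\label{common}
Let $R_1$ and $R_2$ be of index one over $R$, with residue fields $k_1$, $k_2$ and $k$. There is a discrete valuation ring $R_3$ over $R$ which has index one over both $R_1$ and $R_2$, and whose residue field $k_3$ satisfies
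\[\Omega^1_{k_3/k}=(\Omega^1_{k_1/k}\otimes_{k_1}k_3)\oplus(\Omega^1_{k_2/k}\otimes_{k_2}k_3).\]
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformiser of $R$, and localise $R_1\otimes_RR_2$ at a prime which is minimal over $\pi$. Since $k_1\otimes_kk_2$ is reduced, the maximal ideal of this local ring is generated by the non-zero-divisor $\pi$. Its quotient $R_3$ by $\bigcap_m(\pi^m)$ is therefore a discrete valuation ring. The field $k_3$ is a localisation of $k_1\otimes_kk_2$, which gives the remaining assertions.
\end{proof}

\subsection{Curves which span a model}

Let $\sG$ be a model of $A$. We denote by $\omega_\sG$ its cotangent sheaf along the unit section, and identify its sections with invariant $1$-forms. Let $f\colon C\to A$ be a morphism from a curve, and let $s\in S$ be a closed point with residue field $k$.

\begin{definition}\label{spandef}
A \emph{test point} at $s$ consists of an extension $\Og_{S,s}\subseteq R'$ of index one, with fraction field $K'$ and residue field $k'$, and a point $y\in C(K')$. We require that $f(y)\in\sG(R')$ and that the map
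\[y^*\colon\omega_\sG\otimes k\to\Omega^1_{k'/k},\]
given by pulling back along the reduction of $f(y)$, be non-zero. We say that $C$ \emph{spans $\sG$ at $s$} if there are finitely many test points $y_j$ at $s$ such that
\begin{enumerate}
\item[(a)] $\bigcap_j\ker y_j^*=0$, and
\item[(b)] each connected component of $\sG_s$ contains the reduction of some $f(y_j)$.
\end{enumerate}
We say that $C$ \emph{spans} $\sG$ if it does so at every closed point of $S$.
\end{definition}

We shall also consider the following condition:
\begin{equation}\label{dagger}
C_{\overline K}\times_{A_{\overline K}}A'\ \text{ is connected for every \'etale isogeny }A'\to A_{\overline K}.
\end{equation}

\begin{proposition}\label{criterion}
Suppose that $C$ spans $\sG$ and that $\varphi\colon J\to A$ extends to a morphism $\sJ\to\sG$. Then this morphism is smooth and surjective. If \eqref{dagger} holds as well, then $\varphi$ is an optimal quotient and $0\to\sB\to\sJ\to\sG\to0$ is exact in the \'etale topology.
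\end{proposition}

\begin{proof}
Fix $s$ and test points $y_j$ as in the definition. Let $y_0$ be one of them whose image reduces into the identity component. The difference map $\delta\colon C\times C\to J$ satisfies $\varphi(\delta(y,z))=f(y)-f(z)$. For a given $j$, apply Lemma \ref{common} to the rings of $y_j$ and $y_0$. N\'eron models commute with extensions of index one, so $\delta(y_j,y_0)\in\sJ(R_3)$. Its image in $\sG(R_3)$ is $f(y_j)-f(y_0)$.

Suppose that $\omega\in\omega_\sG\otimes k$ pulls back to zero on $\sJ_s$. Pulling back further along the reduction of $\delta(y_j,y_0)$ gives $(y_j^*\omega,-y_0^*\omega)=0$ in the direct sum of Lemma \ref{common}. This holds for all $j$, so $\omega=0$ by (a). Thus $\Lie\sJ_s\to\Lie\sG_s$ is surjective for all closed $s$. By Nakayama's lemma the same holds on the generic fibre. The morphism $\sJ\to\sG$ is therefore smooth on all fibres, and hence smooth.

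The image of $\sJ_s$ is an open subgroup of $\sG_s$, hence a union of connected components. It contains the reduction of $f(y_j)-f(y_0)$ for all $j$, so it equals $\sG_s$ by (b).

In particular $B$ is smooth, and $J/B^0\to A$ is an \'etale isogeny. Over $\overline K$, the map $f$ lifts to $J$ and hence to $J/B^0$. The pull-back of this isogeny to $C_{\overline K}$ thus has a section, so \eqref{dagger} forces $B=B^0$. Finally, the kernel of $\sJ\to\sG$ is smooth. It inherits the N\'eron mapping property from $\sJ$ because $\sG$ is separated, so it equals $\sB$.
\end{proof}

\subsection{General background}

The following facts will be used without further comment.
\begin{itemize}
\item N\'eron models of abelian varieties commute with extensions of index one \cite[7.2/1]{BLR}.
\item Let $\sG$ be a model and $R'\subseteq R''$ a local extension of valuation rings over $S$ whose fraction fields contain $K$. Then $\sG(R'')\cap A(\Frac R')=\sG(R')$. This can be checked on an affine open subset of $\sG$.
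\item An $S$-rational map from a smooth $S$-scheme to a smooth separated $S$-group scheme which is defined in codimension one is defined everywhere (Weil; \cite[4.4/1]{BLR}).
\item Let $X$ be an irreducible complete variety over an algebraically closed field and $h\colon X\to\mathbf P^N$ a finite morphism. The preimage of a linear subspace of codimension $<\dim X$ is connected \cite[Theorem 2.1]{FL}. Consequently, if $\dim A=d$, a smooth one-dimensional intersection of $A$ with $d-1$ hypersurfaces of equal degree is geometrically connected and satisfies \eqref{dagger}.
\item Over an excellent discrete valuation ring, any projective model of a curve is dominated by a regular projective model whose reduced special fibre has strict normal crossings \cite[Chapters 8.3 and 9.2]{Liu}. Discrete valuation rings of characteristic zero are excellent.
\item Weak approximation holds in $K$ at any finite set of closed points of $S$. We write $|\cdot|_s$ for an absolute value attached to $s$.
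\end{itemize}

\section{Exact sequences of N\'eron models}

\subsection{Frames}

In this subsection we assume that $d=\dim A\geq2$ and fix an embedding $A\subseteq\mathbf P^N_K$. A \emph{tuple} is a sequence of $d-1$ homogeneous forms of the same degree.

\begin{definition}
A \emph{frame} is a finite \'etale closed subscheme $Q\subseteq A$ together with a line subbundle $\ell\subseteq T_A|_Q$ on which no non-zero invariant form vanishes. A tuple \emph{fits} the frame if its members vanish on $Q$ and the common kernel of their differentials on $T_A|_Q$ is $\ell$.
\end{definition}

Frames exist in every dense open subset of $A$: take $d$ distinct separable closed points and attach to them the members of a basis of $\Lie A$. Whether a tuple fits depends only on its restriction to the first infinitesimal neighbourhood $Q^{(1)}$ of $Q$ in $A$. In particular, fitting tuples exist in every large degree.

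Given a frame, we choose a dense open $S_Q\subseteq S$ over which the closure of $A$ is an abelian scheme, the closure $\sQ$ of $Q$ is finite \'etale, and $\ell$ extends to a subbundle giving a frame in each fibre. If a tuple fits $(Q,\ell)$, then at almost all $s$ it is integral and its reduction fits $(\sQ_s,\ell_s)$.

\begin{lemma}\label{goodprimes}
Let $s\in S_Q$ be a closed point. Let $G$ be a tuple with coefficients in $\Og_{S,s}$ which cuts out a curve $C\subseteq A$ and whose reduction fits $(\sQ_s,\ell_s)$. Then, for each finite separable $L/K$, the curve $C_L$ spans $\sA(L/S)$ at all points above $s$.
\end{lemma}

\begin{proof}
The hypotheses survive base change to $S_L$, so we may take $L=K$. By the Jacobian criterion, the zero scheme $V$ of $G$ in the abelian scheme is smooth of relative dimension one along $\sQ_s$. Consider the local rings of $V$ at the generic points of those components of $V_s$ which meet $\sQ_s$. They have index one over $\Og_{S,s}$. They define test points, because invariant forms generate the cotangent bundle of $\sA_s$. An invariant form killed by all of them vanishes on $\ell_s$, and is therefore zero. Condition (b) is automatic, as $\sA_s$ is connected.
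\end{proof}

\subsection{Construction of spanning curves}

\begin{proposition}\label{existence}
Let $L_1,\dots,L_r$ be finite separable extensions of $K$, and let $\sG_i$ be a model of $A_{L_i}$ over $S_{L_i}$. There is a curve $C\subseteq A$ through the origin which satisfies \eqref{dagger} and such that $C_{L_i}$ spans $\sG_i$ for all $i$.
\end{proposition}

\begin{proof}
If $d=1$, take $C=A$ and use the generic points of the closed fibres of $\sG_i$ as test points. Assume from now on that $d\geq2$.

\emph{Step 1: a first frame.} Choose a frame $(Q,\ell)$ with $0\in Q$, a tuple $F^0$ of some degree $m_0$ which fits it, and a linear form $X_0$ without zeros on $Q$. Choose a non-empty finite set $\Sigma$ of closed points such that $S\setminus\Sigma=\Spec O$ is affine and contained in $S_Q$, and such that over $S\setminus\Sigma$:
\begin{itemize}
\item each $\sG_i$ is an abelian scheme;
\item $X_0$ is integral and has no zero on $\sQ$;
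\item $F^0$ is integral and all its reductions fit.
\end{itemize}

\emph{Step 2: local data above $\Sigma$.} Fix $i$ and a point $s'\in S_{L_i}$ above $\Sigma$. Let $\omega$ be a non-zero invariant form on the fibre $\sG_{i,s'}$, and choose a connected component of this fibre. Pick a separable closed point $z$ of that component and a tangent vector at $z$ on which $\omega$ does not vanish. Then pick $d-1$ elements of the maximal ideal of $\Og_{\sG_i,z}$ whose differentials along the fibre are independent and kill this vector. Near $z$ they cut out a smooth relative curve $U$.

Let $R'$ be the completed local ring of $U$ at the generic point of the component of $U_{s'}$ through $z$. It has index one over $\Og_{S_{L_i},s'}$. We obtain a point of $\sG_i(R')$ whose reduction lies in the chosen component and pulls $\omega$ back to a non-zero form.

Repeating this finitely often, we obtain points $x_j\in A(K'_j)$ over complete discretely valued fields $K'_j$ whose reductions satisfy conditions (a) and (b) of Definition \ref{spandef} for every $i$ and every $s'$ above $\Sigma$. These conditions depend only on the reductions, so they persist if the $x_j$ are moved slightly in $A(K'_j)$.

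Let $Y\subseteq A$ be the reduced closure of the images of the $x_j$. It is purely one-dimensional, and each $x_j$ maps to one of its generic points. It is generically smooth, because its function fields embed into those of the curves $U_{L_i}$, which are separable over $K$.

\emph{Step 3: two tuples.} Choose a second frame $(Q',\ell')$ disjoint from $Y\cup Q$, and let $m\geq m_0$ be large. We claim that there is a tuple $F'$ of degree $m$ which
\begin{itemize}
\item vanishes on $Y$ and on $Q^{(1)}$,
\item has independent differentials on $A$ at the generic points of $Y$, and
\item fits $(Q',\ell')$.
\end{itemize}
Indeed, let $\mathcal I$ be the ideal of $Y\cup Q^{(1)}$ in $A$. Let $W$ be the union of $Q'^{(1)}$ and one closed point on each component of $Y$, chosen in the smooth locus of $Y$ and outside $Q$. By Serre vanishing, $H^0(\mathcal I(m))\to H^0(\mathcal I(m)\otimes\Og_W)$ is surjective, and all these sections come from forms. We prescribe a fitting tuple on $Q'^{(1)}$ and a basis of the conormal space of $Y$ at each of the other points of $W$. This proves the claim.

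Next consider the tuples $F=X_0^{m-m_0}F^0+H$, where $H$ has coefficients in $O$ and vanishes on $Q^{(1)}$. The first infinitesimal neighbourhood of $\sQ$ is flat over $O$, so $H$ vanishes on it. Hence the reduction of $F$ fits $(\sQ_s,\ell_s)$ for every $s\notin\Sigma$.

For large $m$, the forms vanishing on $Q^{(1)}$ surject onto the $1$-jets of $A$ at each geometric point outside $Q$. By the usual dimension count, a general $F$ of the above shape cuts out a smooth one-dimensional scheme away from $Q$. Along $Q$ it does so because it fits the frame. Since $O$ is infinite, the tuples $H$ with coefficients in $O$ are Zariski dense, and we fix an $F$ which cuts out a curve. Then $F+uF'$ cuts out a curve for all but finitely many $u\in K$.

\emph{Step 4: choice of $u$.} Let $\Sigma'$ be the finite set of closed points $s\notin\Sigma$ at which $s\notin S_{Q'}$, or $F'$ is not integral, or its reduction does not fit the second frame. By weak approximation, choose $u\in K$ such that
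\begin{itemize}
\item $F+uF'$ cuts out a curve $C$,
\item $|u|_s$ is very large for $s\in\Sigma$, and
\item $uF'$ is integral at each $s\in\Sigma'$.
\end{itemize}
The curve $C$ contains the origin and satisfies \eqref{dagger}. We check the spanning property above each closed point $s$.

Let $s\in\Sigma$. The family $F'+\lambda F=0$ in $A\times\mathbf A^1$ is smooth over $\mathbf A^1$ at each $(x_j,0)$. Applying the implicit function theorem with $\lambda=u^{-1}$, we find for each $x_j$ above $s$ a point of $C(K'_j)$ with the same reduction, provided $|u|_s$ is large enough. These are the required test points.

Let $s\notin\Sigma$, and suppose that $uF'$ is integral at $s$. Then $uF'$ vanishes on the first infinitesimal neighbourhood of $\sQ$ over $\Og_{S,s}$. The reduction of $F+uF'$ therefore fits the first frame, and Lemma \ref{goodprimes} applies.

In the remaining case $s\notin\Sigma\cup\Sigma'$ and $|u|_s>1$. The tuple $u^{-1}F+F'$ is then integral and has the same reduction as $F'$. So Lemma \ref{goodprimes} applies to the second frame.
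\end{proof}

\subsection{Proof of Matsusaka's theorem for N\'eron models}

\begin{theorem}\label{mainA}
Let $L_1,\dots,L_r$ be finite separable extensions of $K$. There is a curve $C\subseteq A$ through the origin such that $J\to A$ is an optimal quotient and the associated sequence of N\'eron models over $S_L$ is exact in the \'etale topology for $L=K,L_1,\dots,L_r$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{existence} to the models $\sA(L/S)$. For each $L$, the map $J_L\to A_L$ extends to the N\'eron models, so Proposition \ref{criterion} applies over $S_L$.
\end{proof}

Suppose for the moment that $S$ is the spectrum of a complete discrete valuation ring. The \emph{base change conductor} $c(A)$ of \cite{Chai} is the length of the cokernel of $(\Lie\sA)\otimes\Og_L\to\Lie\sA(L/S)$ divided by $e_{L/K}$, for any $L$ over which $A$ is semistable. It is not additive in arbitrary exact sequences of semiabelian varieties \cite{OS}.

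\begin{corollary}\label{conseq}
\begin{enumerate}
\item[(i)] There is an exact sequence $\cdots\to\sJ_1\to\sJ_0\to\sA\to0$ in which each $\sJ_i$ is the N\'eron model of a Jacobian.
\item[(ii)] Let $S$ be affine, let $C$ be as in Theorem \ref{mainA}, and let $\sC$ be a regular proper model of $C$. Then $\Lie\sA$ is the image of $H^1(\sC,\Og_\sC)$ in $\Lie A$. An invariant form on $A$ lies in $\omega_\sA$ if and only if its restriction to $C$ extends to a section of the dualising sheaf $\omega_{\sC/S}$.
\item[(iii)] Over a complete discrete valuation ring, $C$ can be chosen so that, in addition, $c(J)=c(B)+c(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the theorem to $B$ and iterate.

For (ii), note that $\sC$ has a section. Hence $\Pic^0_{\sC/S}=\sJ^0$ and $\Lie\sJ=H^1(\sC,\Og_\sC)$ \cite[9.5/4 and 8.4/1]{BLR}. This module surjects onto $\Lie\sA$. Dually, $\omega_\sA$ is a direct summand of $H^0(\sC,\omega_{\sC/S})$, which gives the last assertion of (ii).

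For (iii), take $L_1$ such that $A_{L_1}$ is semistable, and then $L\supseteq L_1$ such that $J_L$ is semistable. Since $\Lie\sA(L/S)=\Lie\sA(L_1/S)\otimes\Og_L$, the map $\sJ(L/S)\to\sA(L/S)$ is surjective on Lie algebras. It is thus smooth, with kernel $\sB(L/S)$. The sequences of Lie algebras over $K$ and over $L$ are both exact, and the snake lemma gives the formula.
\end{proof}

\section{Smooth quotients of N\'eron models of Jacobians}

In this section $\operatorname{char}K=0$. We fix a model $\sG$ of $A$ and an integer $n\geq1$ such that $[n]$ extends to $\sA\to\sG$. After replacing $n$ by a multiple, we may assume that $n\geq3$.

Let $C_0\subseteq A$ be a curve which spans $\sG$ and satisfies \eqref{dagger}, as constructed in Proposition \ref{existence}. The reduction of a test point is a non-closed point of its fibre. So a test point lies over the generic point of $C_0$, and it restricts to a discrete valuation $w$ of $K(C_0)$ of index one with transcendental residue field. The ring $\Og_w$ itself then defines a test point.

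For each closed $s$, we fix a finite set $M_s$ of such valuations satisfying (a) and (b), and call them \emph{marked}. For almost all $s$, the closure of $C_0$ in $\sG$ has a smooth geometrically connected fibre at $s$, to which invariant forms restrict injectively. For these $s$ we let $M_s$ consist of the valuation defined by that fibre. For $w\in M_s$, we normalise $|\cdot|_w$ to extend $|\cdot|_s$.

\subsection{Traces of closed points}\label{traces}

Fix a closed point $s$, and let $\pi$ be a uniformiser of $R=\Og_{S,s}$. Choose a regular projective model $\sC$ of $C_0$ over $R$ whose reduced special fibre has strict normal crossings, and on which each $w\in M_s$ corresponds to a component. Let $\Gamma$ be the union of these components, and let $Z$ be the reduced union of the others. The rational map $\sC\dashrightarrow\sG$ is defined at the generic points of $\Gamma$. After blowing up finitely many closed points, we may therefore assume that
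\begin{itemize}
\item $Z$ is non-empty and the components of $\Gamma$ are pairwise disjoint;
\item the inclusion $C_0\subseteq A$ extends to a morphism $\sC\setminus Z\to\sG$.
\end{itemize}
Let $\mu$ be the largest multiplicity in the special fibre. Choose $N_0$ with $\pi^{N_0}\in n^2\pi R$, and put
\[N=N_0\mu,\qquad \rho=|\pi|_s^{1/(N+\mu)}<1.\]

Let $\tR$ be any complete extension of $R$ of index one with separably closed residue field, and let $\tK$ be its fraction field. The base change $\tC$ of $\sC$ has all the properties just listed, and we continue to write $\Gamma$ and $Z$ for the preimages. Note that $N$ and $\rho$ do not depend on $\tR$. Since $A(\tK)=\sA(\tR)$, we have
\begin{equation}\label{ndiv}
nA(\tK)\subseteq\sG(\tR).
\end{equation}

For a divisor $E$ on $\tC$ with generic fibre $\sum m_PP$, put
\[\sigma(E)=\sum_P m_P\Tr_{\tK(P)/\tK}(P)\in A(\tK).\]
This depends only on the linear equivalence class of $E$. If $E$ is horizontal and disjoint from $Z$, then all conjugates of its points are integral points of $\sG$, so $\sigma(E)\in\sG(\tR)$.

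\begin{lemma}\label{picard}
Let $E$ be a divisor on $\tC$ such that $\Og(E)$ is trivial on the closed subscheme $NZ$. Then $\sigma(E)\in\sG(\tR)$.
\end{lemma}

\begin{proof}
Let $X\subseteq\tC$ be the divisor of $\pi^{N_0}$. Write $X=Z'+\Gamma'$, with $Z'$ supported on $Z$ and $\Gamma'$ on $\Gamma$. Then $Z'\leq NZ$. The components of $\Gamma$ are generically smooth of multiplicity one. Hence there is a sum $D$ of sections of $\tC$ which avoids $Z$ and meets each of them.

Put $\mathcal L=\Og(E+mD)$ and consider the exact sequence
\[0\to\mathcal L(-Z')|_{\Gamma'}\to\mathcal L|_X\to\mathcal L|_{Z'}\to0.\]
As $D$ is ample on $\Gamma'$, the first term has no $H^1$ for large $m$. A trivialisation of $\mathcal L|_{Z'}$ therefore lifts to a section over $X$. Each component of $\Gamma$ meets $Z$, because the special fibre is connected. So this section has only finitely many zeros, none of them on $Z$. Since $X$ is Cohen--Macaulay, they form a Cartier divisor on $X$. Lifting local equations and using that $\tR$ is Henselian, we extend it to a horizontal divisor $E'$ on $\tC$ disjoint from $Z$.

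The line bundle $\Og(E+mD-E')$ is trivial on $X$. On the formal completion of $\tC$, it thus comes from a class in $H^1(1+\pi^{N_0}\Og)$. By Hensel's lemma, each section of $1+\pi^{N_0}\Og$ has a unique $n$-th root in $1+n\pi\Og$. The line bundle is therefore an $n$-th power on the formal completion, and hence on $\tC$ by Grothendieck's existence theorem. It follows that $\sigma(E+mD-E')\in nA(\tK)$. We conclude by \eqref{ndiv}, since $\sigma(D)$ and $\sigma(E')$ lie in $\sG(\tR)$.
\end{proof}

\begin{lemma}\label{thin}
Let $F/\tK$ be a finite extension with normalised valuation $v_F$. Let $x\in C_0(F)$ specialise to a point $y\in Z$, and let $t$ be a local equation of $Z$ at $y$. If $|t(x)|>\rho$ and $n$ divides $v_F(t(x))$, then $\Tr_{F/\tK}(x)\in\sG(\tR)$.
\end{lemma}

\begin{proof}
If $y\notin\Gamma$, then $\pi$ divides $t^\mu$ at $y$, which contradicts $|t(x)|>\rho$. So $y\in\Gamma\cap Z$. Let $\gamma$ be a local equation of $\Gamma$. Then $(\gamma,t)$ is a regular system of parameters at $y$, and $\pi$ is a unit times $\gamma t^{\mu'}$ with $\mu'\leq\mu$. The inequality $|t(x)|>\rho$ gives
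\begin{equation}\label{steep}
v_F(\gamma(x))>N\,v_F(t(x)).
\end{equation}

Let $P$ be the closed point of $C_{0,\tK}$ underlying $x$. Let $\overline P$ be its closure, and let $h$ be a local equation of $\overline P$ at $y$. Let $\alpha$ be the length of $\Og_{\tC,y}/(h,t)$. We claim that
\begin{equation}\label{newton}
h\equiv(\text{unit})\cdot\gamma^\alpha\pmod{t^N}.
\end{equation}

Put $y_0=y$. For $j=0,\dots,N-1$, blow up $y_j$, and let $y_{j+1}$ be the point where the exceptional curve meets the strict transform of $\Gamma$. Then $(\gamma/t^j,t)$ are parameters at $y_j$. The normalisation of $\overline P$ is local, so each strict transform of $\overline P$ has a single closed point. By \eqref{steep}, this point is $y_j$ for $0\leq j\leq N$.

For $j<N$, the multiplicity of the strict transform at $y_j$ therefore equals its intersection number with $t=0$ at $y_j$. For $j\geq1$, this intersection number is the multiplicity at $y_{j-1}$. So all these multiplicities equal $\alpha$, and $h$ has order $N\alpha$ along the last exceptional curve. The order along that curve is the monomial valuation giving weight $N$ to $\gamma$ and weight $1$ to $t$. Hence $h\in(\gamma^\alpha,t^N)$. Since $h$ has order exactly $\alpha$ modulo $t$, this proves \eqref{newton}.

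The element $\gamma-t^N$ defines a horizontal divisor $E_y$ which meets the special fibre only at $y$. By \eqref{newton}, the divisors $\overline P$ and $\alpha E_y$ have the same restriction to $NZ$. Lemma \ref{picard} now gives
\[\Tr_{F/\tK}(x)=[F:\tK(P)]\,\sigma(\overline P)\equiv[F:\tK(P)]\,\alpha\,\sigma(E_y)\pmod{\sG(\tR)}.\]
If $k_F$ denotes the residue field of $F$, then $[F:\tK(P)]\,\alpha=[k_F:k(y)]\,v_F(t(x))$. This integer is divisible by $n$, so \eqref{ndiv} finishes the proof.
\end{proof}

\subsection{Admissible covers}

\begin{definition}
A monic polynomial $\Pi\in K(C_0)[T]$ is \emph{admissible} if it has a root in $\Frac\Og_w^{\mathrm{sh}}$ for every marked valuation $w$, above every closed point of $S$.
\end{definition}

By the cover defined by $\Pi$ we mean the normalisation of $C_0$ in $K(C_0)[T]/(\Pi)$. If $x\in C_0(F)$ lifts to an $F$-point of this cover and the coefficients of $\Pi$ are regular at $x$, then the specialised polynomial $\Pi_x$ has a root in $F$.

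In the next two lemmas, $s$ and $\rho$ are as above, and $F$ denotes any complete discretely valued extension of $(K,|\cdot|_s)$. We fix a non-constant $g\in K(C_0)$ with $|g|_w=1$ for all $w\in M_s$, and a finite set $\Delta\subseteq C_0(\overline K)$.

\begin{lemma}\label{coverone}
There is an admissible polynomial whose cover is totally ramified above some point outside $\Delta$ and has the following property. If $x\in C_0(F)$ lifts to the cover and $\rho<|g(x)|<1$, then $n$ divides $v_F(g(x))$.
\end{lemma}

\begin{proof}
There is a finite set $\Sigma_1\ni s$ such that, above all other closed points, $g$ is a unit at the marked valuation and has transcendental residue there. By weak approximation, choose $a\in K$ such that
\begin{itemize}
\item $|a|_s\leq\rho$;
\item $|g+a|_w>1$ for all marked $w$ above $\Sigma_1\setminus\{s\}$;
\item $g'=g+a$ has a simple zero outside $\Delta$.
\end{itemize}
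The last condition excludes only finitely many $a$. We have $|g'|_w\geq1$ for every marked $w$. Put
\[\Pi=T^n+g'T-g'.\]
This polynomial is Eisenstein at a simple zero of $g'$.

If $|g'|_w>1$, then $\Pi/g'$ reduces to $T-1$, and Hensel's lemma gives a root. Suppose that $|g'|_w=1$. A multiple root $\theta$ of the reduction of $\Pi$ satisfies $(n-1)\theta=n$, so there is at most one such root. The reduction is not $(T-\theta)^n$. Indeed, its linear coefficient is non-zero, which would force $n\theta\neq0$, whereas the coefficient of $T^{n-1}$ vanishes because $n\geq3$. So the reduction has a simple root, and this root lifts to $\Og_w^{\mathrm{sh}}$. Thus $\Pi$ is admissible.

Finally, let $x$ be as in the statement, so that $|g'(x)|=|g(x)|<1$. A root $\theta\in F$ of $\Pi_x$ satisfies $|\theta|<1$ and $\theta^n=g'(x)(1-\theta)$. Hence $v_F(g(x))=nv_F(\theta)$.
\end{proof}

Let $\Theta\in K(C_0)[T]$ be monic of degree at least $2$ with non-zero discriminant, and let $c\geq1$ be a real number. We say that $\Theta$ is \emph{$c$-bounded} at $x\in C_0(F)$ if its coefficients and the inverse of its discriminant are regular at $x$ and have absolute value at most $c$ there.

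\begin{lemma}\label{covertwo}
There is an admissible polynomial whose cover is totally ramified above some point outside $\Delta$ and has the following property. If $x\in C_0(F)$ lifts to the cover, $|g(x)|\leq\rho$, and $\Theta$ is $c$-bounded at $x$, then $\Theta_x$ has a root in $F$.
\end{lemma}

\begin{proof}
By Hensel's lemma there is an $\varepsilon>0$, depending only on $c$ and $\deg\Theta$, with the following property. Suppose that $\Theta$ is $c$-bounded at $x$, and that $\Theta_x+u_1T+u_0$ has a root in $F$ for some $u_0,u_1\in F$ of absolute value at most $\varepsilon$. Then $\Theta_x$ has a root in $F$.

Choose $b\in K^\times$ with $|b|_s\leq\varepsilon$. Choose $e\in K^\times$ with $|e|_s\leq1$ such that $1-eg$ has a simple zero $q\notin\Delta$ at which the coefficients of $\Theta$ are regular. Put
\[\Theta^*=\Theta+\frac{bg}{1-eg},\qquad \Pi=\Theta^*+ag^mT,\]
where $m\geq1$ and $a\in K$ remain to be chosen. The constant term of $\Pi$ has a simple pole at $q$, and the other coefficients are regular there. So the cover is totally ramified above $q$. The same applies to $\Theta^*$, which is therefore irreducible and has non-zero discriminant. The property claimed for $x$ holds as soon as
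\begin{equation}\label{upper}
|a|_s\,\rho^m\leq\varepsilon.
\end{equation}

It remains to arrange admissibility. For a marked $w$, let $\Lambda_w\geq1$ be the largest $w$-absolute value of a coefficient of $\Theta^*$. If
\begin{equation}\label{lower}
|ag^m|_w>\Lambda_w,
\end{equation}
then $\Pi/(ag^m)$ reduces to $T$, so $\Pi$ has a root in $\Og_w^{\mathrm{sh}}$.

Write the discriminant of $\Theta^*+uT$ as $\sum_i\delta_iu^i$, so that $\delta_0\neq0$. Fix $m$ so large that two conditions hold. First, the non-zero functions among the $\delta_ig^{mi}$ have distinct orders at some pole of $g$, and hence are linearly independent over $K$. Second, some value of $|a|_s$ satisfies both \eqref{upper} and \eqref{lower} for all $w\in M_s$. The latter is possible because $\rho<1$, whereas $|g|_w=1$ for these $w$.

There is a finite set $\Sigma_2\ni s$ such that, at the marked valuation $w$ above any $s'\notin\Sigma_2$, we have $\Lambda_w=|g|_w=1$, and the non-zero $\delta_ig^{mi}$ have residues which are linearly independent over $k(s')$. By weak approximation, choose $a$ satisfying \eqref{upper}, and satisfying \eqref{lower} for all marked $w$ above $\Sigma_2$.

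Now let $w$ lie above $s'\notin\Sigma_2$. If $|a|_{s'}>1$, then \eqref{lower} holds. Otherwise $\Pi$ is integral at $w$, and its discriminant $\sum_i a^i\delta_ig^{mi}$ is a unit by linear independence. In that case $\Pi$ splits over $\Og_w^{\mathrm{sh}}$.
\end{proof}

\subsection{Proof of the classification}

\begin{theorem}\label{mainB}
Suppose that $\operatorname{char}K=0$. A model $\sG$ of $A$ fits into an exact sequence $0\to\sB\to\sJ\to\sG\to0$ extending an optimal quotient if and only if $[n]$ extends to a morphism $\sA\to\sG$ for some $n\geq1$.
\end{theorem}

\begin{proof}
Suppose that such a sequence exists. By Poincar\'e reducibility, there is a homomorphism $A\to J$ whose composite with $\varphi$ is $[n]$ for some $n\geq1$. It extends to $\sA\to\sJ$, so $[n]$ extends to $\sA\to\sG$.

For the converse we use the notation of this section. Let $\Sigma$ be the finite set of closed points above which $\sG\to\sA$ is not an isomorphism.

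\emph{Step 1: local equations for $[n]$.} The map $[n]^{-1}(C_0)\to C_0$ is finite \'etale. Since $K$ is infinite, it is Zariski-locally given by a monic polynomial with invertible discriminant. We can thus find homogeneous forms $H_i$ of the same degree, without common zero on $C_0$, such that the covering is given by such a polynomial $\Theta_i$ over $\{H_i\neq0\}$.

A regular function on $\{H_i\neq0\}$ is integral over $K[H_j/H_i]_j$. It is therefore bounded on the points where $|H_i|$ is maximal among the $|H_j|$. So for each $s\in\Sigma$ there is a constant $c_s$ such that, at every point of $C_0$ over a valued extension of $(K,|\cdot|_s)$, some $\Theta_i$ with $H_i\neq0$ is $c_s$-bounded.

\emph{Step 2: the curve.} For $s\in\Sigma$, take $\sC$, $Z$ and $\rho$ as in Subsection \ref{traces}. Let $y\in Z$. On the semilocalisation of $\sC$ at $y$ and the generic points of $\Gamma$, the divisor $Z$ is principal. A generator is a non-constant function which is a unit at all $w\in M_s$. By quasi-compactness, there are finitely many such functions $g_{s,j}$ with the property that at each point of $Z$ one of them is a local equation of $Z$.

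Apply Lemma \ref{coverone} to each $g_{s,j}$, and Lemma \ref{covertwo} to each triple $(g_{s,j},\Theta_i,c_s)$. We do this in some order, always taking for $\Delta$ the branch points of the covers already constructed. Let $C$ be the normalised fibre product of all these covers, and let $f\colon C\to C_0\subseteq A$ be the resulting map.

Each cover is totally ramified above a point over which the earlier ones are \'etale. By induction, the fibre product of $C_{\overline K}$ with any connected \'etale cover of $C_{0,\overline K}$ is irreducible. So $C$ is geometrically connected and inherits \eqref{dagger} from $C_0$.

By admissibility, for every marked $w$ the inclusion of $K(C_0)$ in $\Frac\Og_w^{\mathrm{sh}}$ extends to $K(C)$. A separable algebraic extension of residue fields induces an injection on differentials. We therefore obtain test points on $C$ which show that $C$ spans $\sG$.

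\emph{Step 3: traces.} Let $s\in\Sigma$, let $\tR$ be as in Subsection \ref{traces}, and let $F/\tK$ be finite. We claim that $\Tr_{F/\tK}(x)\in\sG(\tR)$ for every $x\in C_0(F)$ which lifts to $C(F)$.

This is clear if $x$ does not specialise into $Z$. Otherwise, let $g=g_{s,j}$ be a local equation of $Z$ at the specialisation of $x$, so that $|g(x)|<1$.
\begin{itemize}
\item If $|g(x)|>\rho$, the claim follows from Lemmas \ref{coverone} and \ref{thin}.
\item If $|g(x)|\leq\rho$, then Step 1 and Lemma \ref{covertwo} show that $x\in nA(F)$. Its trace lies in $nA(\tK)$, and \eqref{ndiv} applies.
\end{itemize}

\emph{Step 4: extension of $\varphi$.} Let $\eta$ be a generic point of $\sJ_s$ with $s\in\Sigma$. Apply Lemma \ref{common} to $\Og_{\sJ,\eta}$ and the ring of a test point of $C$ at $s$. Let $\tR$ be the completed strict Henselisation of the resulting ring.

Since $C(\tK)\neq\emptyset$, every point of $J(\tK)$ is the class of a divisor. Step 3 therefore gives $\varphi(J(\tK))\subseteq\sG(\tR)$. Applied to the tautological point, this shows that $\varphi$ defines a point of
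\[\sG(\tR)\cap A(K(J))=\sG(\Og_{\sJ,\eta}).\]
Outside $\Sigma$, the map $\varphi$ extends by the N\'eron mapping property. So $\sJ\dashrightarrow\sG$ is defined in codimension one, and hence everywhere by Weil's theorem. Proposition \ref{criterion} now completes the proof.
\end{proof}

\begin{corollary}\label{components}
Suppose that $\operatorname{char}K=0$. For each closed point $s$, let $\Psi_s$ be a subgroup scheme of $\sA_s/\sA_s^0$. There is an optimal quotient $J\to A$ such that $\sJ\to\sA$ is smooth and the image of $\sJ_s/\sJ_s^0$ is $\Psi_s$ for all $s$.
\end{corollary}

\begin{proof}
Only finitely many of the component groups are non-trivial, so the $\Psi_s$ define an open subgroup scheme $\sG\subseteq\sA$. Any $n$ which kills all the component groups maps $\sA$ into $\sG$, so Theorem \ref{mainB} applies.
\end{proof}

\noindent\textbf{Remark.} If $A$ is semistable, these open subgroup schemes are the only models which occur in Theorem \ref{mainB}. Indeed, $[n]$ is then an isogeny on each $\sA_s^0$. Hence $\sG\to\sA$ is quasi-finite and birational, and so it is an open immersion by Zariski's main theorem.

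\subsubsection{An example}\label{example}

Let $E$ be an elliptic curve over $\mathbf Q$ with N\'eron model $\mathscr E$ and N\'eron differential $\omega$. Let $m$ be a positive integer all of whose prime factors are primes of additive reduction. For each prime $p$ dividing $m$, perform $v_p(m)$ successive dilatations of $\mathscr E$ at the origin of the fibre above $p$ \cite[Chapter 3.2]{BLR}. The result is a model $\sG$ with $\omega_\sG=\mathbf Z\cdot\omega/m$.

At each stage, the fibre containing the centre is killed by a positive integer. By the universal property of dilatations, multiplication by that integer factors through the next model. Hence some $[n]$ maps $\mathscr E$ into $\sG$, and Theorem \ref{mainB} provides an optimal quotient $\varphi\colon J\to E$ for which $\sJ\to\sG$ is smooth. For this quotient,
\[\varphi^*\omega=m\cdot\xi\]
with $\xi$ a primitive element of the lattice $\omega_\sJ$. On the other hand, Theorem \ref{mainA} gives an optimal quotient onto the same curve $E$ for which the pull-back of $\omega$ is itself primitive.

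\end{document}
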